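\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{\textbf{\large A SHORT PROOF OF THE POLE CRITERION FOR THE TOPOLOGICAL ZETA FUNCTION OF A PLANE IDEAL}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Proeyen and Veys showed how to read the poles of the topological zeta function of an ideal in $\C[x,y]$ from its minimal principalization. Their proof passes to a generic curve of the ideal and applies earlier theorems on plane curves.

We give a short direct proof that uses neither a generic curve nor these theorems. The bound on the numerical data comes from the fact that multiplicities do not increase under blowing-up, and one inequality then decides which residues vanish. We also recover the list of all rational numbers that occur as poles.
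\end{abstract}

\begin{center}
{\footnotesize \emph{2020 Mathematics Subject Classification.} 14E15, 14H20, 32S05.}
\end{center}

\section{Introduction}

We start by recalling the zeta function and what is known about its poles. Then we describe our proof and its relation to the earlier ones.

\medskip

Let $\I\subset\C[x,y]$ be a non-zero ideal whose elements vanish at the origin, and let $\sigma:X\to\C^2$ be its minimal principalization near $0$. Thus $\sigma$ is a composition of blow-ups of points above $0$, none of them superfluous, such that $\I\mathcal O_X=\mathcal O_X(-D)$ for a divisor $D$ with simple normal crossings. Write
$$D=\sum_{i\in T}N_iE_i,\qquad K_X=\operatorname{div}\sigma^*(dx\wedge dy)=\sum_{i\in T}(\nu_i-1)E_i.$$
We call $(N_i,\nu_i)$ the \emph{numerical data} and $\nu_i/N_i$ the \emph{ratio} of the component $E_i=E_i(N_i,\nu_i)$. The local \emph{topological zeta function} of $\I$ is
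$$Z_{top,\I}(s)=\sum_{J\subset T}\chi\bigl(E_J^\circ\cap\sigma^{-1}(0)\bigr)\prod_{i\in J}\frac1{\nu_i+sN_i},$$
where $E_J^\circ=\bigcap_{i\in J}E_i\setminus\bigcup_{i\notin J}E_i$. For a principal ideal it is due to Denef and Loeser \cite{DL}.

Every pole is one of the numbers $-\nu_i/N_i$, but many of these are not poles. Veys \cite{V95} determined the true poles for a principal ideal. Van Proeyen and Veys \cite{VV} did so for an arbitrary ideal (Theorem \ref{main} below), and deduced which rational numbers occur as poles (Theorem \ref{all}).

The proof in \cite{VV} first shows, by Bertini's theorem, that $\sigma$ resolves a generic curve of $\I$. It then imports a relation and a bound of Loeser \cite{L} for the numerical data of curves, and extends the bound to the non-minimal resolutions that arise. Finally it computes residues in five cases, using the ordered tree structure of the dual graph and the sign of the residue for curves \cite[Theorem 3.3 and Proposition 2.8]{V95}. The later determinations of poles for curves over $p$-adic fields \cite{IS} and over $\mathbb R$ \cite{J} also follow \cite{V95}; see \cite{V24} for a survey. The numerical data of plane ideals are studied further in \cite{HJ} and, by means of Newton trees, in \cite{CV}.

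\medskip

Our proof needs only the formulas for blowing up a point and the adjunction formula. There are two simplifications. The main one is a proof of Loeser's bound in a few lines, directly for ideals (Proposition \ref{bound}). We keep the candidate pole fixed, follow a single chain of infinitely near points, and look at the first step where the bound could fail. This replaces the generic curve, the appeal to Loeser's theorem and its extension to non-minimal resolutions. The second is that one inequality (Corollary \ref{sign}) gives the sign and the vanishing of the residue contribution of an exceptional curve, whatever its number of neighbours. This replaces the case distinction and the appeal to the residue theorem for curves.

The plan of excluding cancellation by showing that all contributions have the same sign is that of \cite{V95} and \cite{VV}. Other borrowed ideas are credited where they appear, but no result of the papers cited is assumed.

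\section{Multiplicities of the weak transform}

If $\sigma$ is an isomorphism, then $\I$ is generated by $x^{N_1}$ or $x^{N_1}y^{N_2}$ in local coordinates, and $Z_{top,\I}(s)=\prod_i(1+sN_i)^{-1}$. Theorem \ref{main} is then clear, so we assume that there is at least one blow-up.

We work near $\sigma^{-1}(0)$ and count each analytic branch of the non-exceptional part of $D$ as a separate component. This changes neither the zeta function nor the conditions of Theorem \ref{main}. The dual graph of $D$ is then a tree. Its non-exceptional vertices have $\nu=1$ and exactly one neighbour.

On each surface in the sequence of blow-ups, the \emph{weak transform} of $\I$ is the total transform divided by the highest possible powers of the equations of the exceptional curves. Let $\mu(P)$ be its multiplicity at a point $P$, that is, the least order at $P$ of its elements. Blowing up $P$ creates a curve with numerical data
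\begin{equation}\label{rec}
N=\mu(P)+\sum N_i,\qquad \nu=2+\sum(\nu_i-1),
\end{equation}
where the sums run over the exceptional curves through $P$. There are at most two of them. The next two facts are classical.

\begin{lemma}\label{mult}
\emph{(i)} Every center $P$ of $\sigma$ satisfies $\mu(P)\geq1$.

\emph{(ii)} If $P'$ lies above $P$, then $\mu(P')\leq\mu(P)$.
\end{lemma}

\begin{proof}
(i) If $\mu(P)=0$, then near $P$ the total transform is the ideal of a divisor consisting of exceptional curves. These have simple normal crossings, so blowing up $P$ is superfluous.

(ii) It is enough to treat one blow-up. Take an element $g$ of the weak transform with order $\mu=\mu(P)$ at $P$. In a chart $(x,y)\mapsto(x,xy)$ containing $P'$, the new weak transform contains $g(x,xy)/x^\mu$. Its restriction to $x=0$ is a non-zero polynomial in $y$ of degree at most $\mu$. So its order at $P'$ is at most $\mu$.
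\end{proof}

\section{Inequalities between numerical data}

Let $E(N,\nu)$ be a component of $D$, with neighbours $E_i(N_i,\nu_i)$ for $i=1,\dots,m$. We put
$$t=\frac\nu N,\qquad \alpha_i=\nu_i-tN_i.$$
So $\alpha_i$ is negative, zero or positive according as the ratio of $E_i$ is smaller than, equal to or larger than that of $E$.

\begin{proposition}\label{bound}
If $E$ is exceptional, then $\alpha_i<1$ for all $i$.
\end{proposition}

\begin{proof}
If $E_i$ is not exceptional, then $\alpha_i=1-tN_i<1$. Suppose that $E_i$ is exceptional and that $\alpha_i\geq1$. Let $Q$ be the point $E\cap E_i$.

Define the \emph{weight} of an exceptional curve with data $(N',\nu')$ to be $\nu'-tN'$. Give each point above $0$, on each surface of the sequence, two weights: those of the exceptional curves through it, with $1$ for each missing curve. By \eqref{rec}, blowing up a point $P$ with weights $u,v$ creates a curve of weight
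$$u+v-t\mu(P).$$
A point of the new curve has this weight, together with one of $u,v,1$.

Among the blow-ups centered at images of $Q$, take the first that creates a curve of weight at least $1$. It exists, because one of these blow-ups creates $E_i$. Let $P$ be its center, let $u,v$ be the weights of $P$, and put $c=t\mu(P)$. Then $c>0$ by Lemma \ref{mult}(i). By our choice, $u\leq1$, $v\leq1$ and $u+v-c\geq1$. Hence $u$, $v$ and $1$ are all at least $c$.

It follows by induction that all points above $P$ have both weights at least $c$. Indeed, if a center $P'$ equal to or above $P$ has this property, then by Lemma \ref{mult}(ii) it creates a curve of weight at least $2c-t\mu(P')\geq c$. But $Q$ lies above $P$ and on the curve $E$, which has weight $0$. This is a contradiction.
\end{proof}

\begin{remark}
The statement is part of \cite[Proposition II.3.1]{L} for curves and of \cite[Proposition 3.1]{VV} for ideals. The weights are the log discrepancies of the pair $(\C^2,\I^t)$. Following them along a chain of blow-ups is common in the study of minimal log discrepancies, see for instance \cite{MN}. We have not found the above proof of Loeser's bound in the literature.
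\end{remark}

For exceptional $E$ we put $n=-D\cdot E$. The line bundle $\mathcal O_X(-D)$ is generated by the pull-backs of the generators of $\I$, so its degree $n$ on $E$ is non-negative. The next lemma is relation (1) of \cite{VV}, which we obtain by the usual adjunction argument.

\begin{lemma}
If $E$ is exceptional, then
\begin{equation}\label{rel}
\sum_{i=1}^m(1-\alpha_i)=2-tn.
\end{equation}
\end{lemma}

\begin{proof}
In the divisor $tD-K_X-E$, the coefficient of $E$ is $0$ and that of $E_i$ is $1-\alpha_i$. Intersect this divisor with $E\cong\mathbb P^1$ and use $(K_X+E)\cdot E=-2$.
\end{proof}

We call $E$ \emph{negligible} if it is exceptional with $m\leq2$ and $n=0$. By \eqref{rel}, an exceptional curve is negligible if and only if
\begin{equation}\label{negl}
m=1\text{ and }\alpha_1=-1,\qquad\text{or}\qquad m=2\text{ and }\alpha_1+\alpha_2=0.
\end{equation}

\begin{corollary}\label{sign}
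Let $E$ be exceptional with $\alpha_1<0$. Then $\alpha_i>0$ for all $i\geq2$, and
$$2-m+\sum_{i=1}^m\frac1{\alpha_i}\leq0,$$
with equality if and only if $E$ is negligible.
\end{corollary}

\begin{proof}
Put $\gamma=tn-\alpha_1>0$. Then \eqref{rel} reads $\sum_{i\geq2}(1-\alpha_i)=1-\gamma$. The terms of this sum are positive by Proposition \ref{bound}. So for $i\geq2$ we have $\alpha_i\geq\gamma>0$, with $\alpha_i=\gamma$ exactly when $m=2$. Therefore
$$2-m+\sum_{i=1}^m\frac1{\alpha_i}
=\frac1{\alpha_1}+1+\sum_{i\geq2}\frac{1-\alpha_i}{\alpha_i}
\leq\frac1{\alpha_1}+1+\frac{1-\gamma}{\gamma}
=\frac{tn}{\alpha_1\gamma}\leq0.$$
The first inequality is an equality if and only if $m\leq2$, and the second if and only if $n=0$.
\end{proof}

\begin{remark}
The first inequality merges all positive $\alpha_i$ into one. Ibadula and Segers \cite[Lemmas 2 and 3]{IS} use such a merging for $p$-adic integrals, where it rests on convexity. The next corollary is the part we need of the ordered tree property, and the idea of its proof is from \cite{V95}.
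\end{remark}

\begin{corollary}\label{lower}
A component whose ratio is not minimal has a neighbour with smaller ratio.
\end{corollary}

\begin{proof}
Let $F_0,\dots,F_k$ be a shortest path from the set of components of minimal ratio to the given component, and let $r_j$ be the ratio of $F_j$. Then $r_0<r_1$. For $0<j<k$ the curve $F_j$ has at least two neighbours, so it is exceptional. By Corollary \ref{sign}, $r_{j-1}<r_j$ then implies $r_j<r_{j+1}$. Hence $r_{k-1}<r_k$.
\end{proof}

\section{The criterion for poles}

We can now prove \cite[Theorem 4.2]{VV}.

\begin{theorem}[Van Proeyen--Veys]\label{main}
Let $\I\subset\C[x,y]$ be a non-zero ideal vanishing at $0$, and consider its minimal principalization near $0$. A number $s_0$ is a pole of $Z_{top,\I}(s)$ if and only if $s_0=-\nu/N$ for a component $E(N,\nu)$ of one of the following kinds:
\begin{enumerate}
\item $E$ lies in the support of the weak transform, so that $\nu=1$;
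\item $E$ is exceptional and $m=0$;
\item $E$ is exceptional, $m=1$ and $\alpha_1\neq-1$;
\item $E$ is exceptional, $m=2$ and $\alpha_1+\alpha_2\neq0$;
\item $E$ is exceptional and $m\geq3$.
\end{enumerate}
Here $E$ has $m$ intersections with other components $E_i(N_i,\nu_i)$, and $\alpha_i=\nu_i-\frac\nu NN_i$.
\end{theorem}

\begin{proof}
By \eqref{negl}, the list consists precisely of the components that are not negligible. The definition of the zeta function gives
$$Z_{top,\I}(s)=\sum_{E\text{ exceptional}}\frac{2-m_E}{\nu_E+sN_E}
+\sum_{\{E,F\}}\frac1{(\nu_E+sN_E)(\nu_F+sN_F)},$$
where the second sum runs over the edges of the dual graph. Let $t$ be the ratio of some component. We must show that $-t$ is a pole if and only if some component of ratio $t$ is not negligible.

Suppose first that two components of ratio $t$ meet. The coefficient of $(s+t)^{-2}$ is then a non-empty sum of positive terms $1/(N_EN_F)$, so $-t$ is a pole. The components of ratio $t$ span a finite forest with at least one edge, so one of them has exactly one neighbour of ratio $t$. Exactly one of its $\alpha_i$ vanishes, and by \eqref{negl} it is not negligible.

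Suppose now that no two components of ratio $t$ meet. Then $-t$ is at most a simple pole. The residue is $\sum R_E/N_E$, summed over the components $E$ of ratio $t$, where
$$R_E=2-m+\sum_{i=1}^m\frac1{\alpha_i}\quad\text{if $E$ is exceptional},\qquad
R_E=\frac1{\alpha_1}\quad\text{otherwise}.$$
If $t$ is the minimal ratio, then all these $\alpha_i$ are positive. So no such $E$ is negligible, by \eqref{negl}. Every $R_E$ is positive, by Proposition \ref{bound}, and $-t$ is a pole.

If $t$ is not minimal, then each such $E$ has a negative $\alpha_i$, by Corollary \ref{lower}. So $R_E\leq0$, with equality if and only if $E$ is negligible. This is Corollary \ref{sign} for exceptional $E$, and it is clear for the others. Thus the residue vanishes if and only if all components of ratio $t$ are negligible.
\end{proof}

\begin{remark}
Minimality of $\sigma$ was used only through Lemma \ref{mult}(i). For a principal ideal, $D$ is a principal divisor and $n$ is always $0$. Then \eqref{rel} excludes kinds 2, 3 and 4, so we have also proved the criterion of \cite{V95} for curves.
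\end{remark}

\begin{example}
For the ideal $(x^4y,\,x^7+xy^4)$, treated in \cite{VV}, the dual graph is the chain $E(1,1)$, $E_1(5,2)$, $E_2(6,3)$, $E_3(7,4)$, where $E$ is not exceptional. By \eqref{rel}, the three exceptional curves have $n=3,0,1$. So only $E_2$ is negligible, and
$$Z_{top,\I}(s)=\frac{2/3}{s+2/5}-\frac{4/21}{s+4/7}-\frac{1/3}{s+1}.$$
As in the proof, the residue is positive at the largest pole and negative at the others.
\end{example}

\section{The set of all poles}

For completeness we also derive \cite[Theorem 5.3]{VV}. The argument follows the original one, except that we use monomial ideals as examples.

\begin{theorem}[Van Proeyen--Veys]\label{all}
A rational number is a pole of $Z_{top,\I}(s)$ for some ideal $\I\subset\C[x,y]$ if and only if it lies in $[-1,0)$ or equals $-1-\frac1i$ for a positive integer $i$.
\end{theorem}

\begin{proof}
The numbers in the statement are those that can be written as $-\nu/N$ with integers $2\leq\nu\leq N+1$, not necessarily coprime. They include the numbers $-1/N$ coming from non-exceptional components. For an exceptional curve, \eqref{rec} gives $\nu\geq2$ and
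$$N+1-\nu=(\mu(P)-1)+\sum(N_i+1-\nu_i),$$
which is non-negative by Lemma \ref{mult}(i) and induction. So every pole has the stated form.

Conversely, let $2\leq\nu\leq N+1$. Put $d=\nu-1$ and $b=N-d$, and take $\I=x^b\cdot(x^d,y)$. Its minimal principalization consists of $d$ blow-ups. After $k$ of them, the total transform is $x^{b+k}\cdot(x^{d-k},y_k)$ in the chart $y=x^ky_k$, and it is principal and monomial in the other charts. The $k$-th exceptional curve has numerical data $(b+k,k+1)$, so the last one has data $(N,\nu)$. If $N=1$, it meets no other component. Otherwise it meets exactly one, with data $(N-1,\nu-1)$, and $\alpha_1=\frac\nu N-1\neq-1$. In both cases $-\nu/N$ is a pole by Theorem \ref{main}.
\end{proof}

\end{document}
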